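\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Two-dimensional pattern matching with $k$ mismatches\\ in optimal streaming space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In pattern matching with $k$ mismatches, we look for all places where a pattern differs from a text in at most $k$ characters. A one-dimensional text can be searched in a single pass with $\tO(k)$ space and $\tO(\sqrt k)$ time per character, and this space is optimal up to logarithmic factors [Clifford, Kociumaka and Porat, SODA 2019]. For an $m\times m$ pattern and an $n\times n$ text, the best known bound in terms of $k$ is $\tO(n^2+n^2k^{5/4}/m)$ time, and it needs random access to both strings [Ellert, Gawrychowski, G\'orkiewicz and Starikovskaya, SODA 2025].

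We determine the streaming space complexity of the two-dimensional problem up to logarithmic factors. If the pattern and then the text are read once, row by row, then $\tilde\Theta(n\sqrt k)$ bits are necessary and sufficient. In every fixed dimension $d$, the answer is $\tilde\Theta(n^{d-1}k^{1/d})$.

The two-dimensional algorithm is also fast. In optimal space, it answers each alignment as soon as it is complete, in $\tO(\sqrt k)$ worst-case time per character. If the answers may be $b$ rows late, where $\sqrt k\le b\le m$, it uses $\tO(nb)$ space and $\tO(n^2+n^2k/\sqrt{mb})$ total time. This gives optimal space and quasi-linear time simultaneously for $k\le m^{2/3}$, and quasi-linear time for all $k\le m$. Our algorithms are randomised and correct with high probability.
\end{abstract}

\section{Introduction}
Locating a short string, the pattern, inside a long one, the text, is among the oldest tasks in algorithm design. In most applications the copies of the pattern are noisy, and the simplest kind of noise is substitution. This leads to the $k$-mismatch problem, which asks for every alignment at which at most $k$ characters differ. For a text of length $n$ and a pattern of length $m$, the algorithms of the 1980s take $\Oh(nk)$~\cite{LV86,GG86} and $\tO(n\sqrt m)$~\cite{Abr87} time.\footnote{The notations $\tO$ and $\tilde\Theta$ suppress powers of $\log n$.} Later work reached $\tO(n\sqrt k)$~\cite{ALP04}, $\tO(n+nk^2/m)$~\cite{CFPSS16} and $\tO(n+nk/\sqrt m)$~\cite{GU18}. Very recently, Fischer, Jin, Polak and Uzna\'nski~\cite{FJPU26} used fast matrix multiplication to gain a further polynomial factor for $k\ge m^{1/2+\Omega(1)}$.

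A second line of work concerns memory. A streaming algorithm sees each character once and pays for everything it remembers, including what it remembers of the pattern. Porat and Porat~\cite{PP09} showed that $\tO(k^3)$ space suffices for the $k$-mismatch problem. After several improvements, Clifford, Kociumaka and Porat~\cite{CKP19} obtained $\tO(k)$ space, which is optimal, with $\tO(\sqrt k)$ time per character. Golan, Kociumaka, Kopelowitz and Porat~\cite{GKKP20} then joined the two lines: for $k\le s\le m$, space $\tO(s)$ suffices for total time $\tO(n+nk/\sqrt s)$.

\paragraph{2D strings.} In two dimensions, the pattern is an $m\times m$ array and the text is an $n\times n$ array. The $\Oh(kn^2)$-time algorithm of Amir and Landau~\cite{AL91} stood for more than thirty years, until Ellert, Gawrychowski, G\'orkiewicz and Starikovskaya~\cite{EGGS25} achieved $\tO(n^2+n^2k^{5/4}/m)$ time. Their bound is quasi-linear for $k\le m^{4/5}$, whereas the bound of~\cite{GU18}, with lengths replaced by areas, suggests $k\le m$. The loss occurs near the staircase-shaped boundary of the region covered by the occurrences.

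\paragraph{2D strings in a stream.} Images are usually produced row by row, so it is natural to ask how much of an image must be remembered in order to search it. Buffering $m$ rows takes $nm$ space. Keeping a one-dimensional $k$-mismatch structure for every column would take at least $nk$. We are not aware of an earlier streaming algorithm for the two-dimensional $k$-mismatch problem. The one-dimensional algorithms rely on closely spaced occurrences lying in an arithmetic progression, and in two dimensions this fails even for exact occurrences.

\paragraph{Our result.} We show that the space of about $\sqrt k$ rows is necessary and sufficient, however tall the pattern is. In $d$ dimensions, the same holds for $k^{1/d}$ slices. In two dimensions we obtain counterparts of both~\cite{CKP19} and~\cite{GKKP20}. The first uses $\tO(n\sqrt k)$ space and $\tO(\sqrt k)$ worst-case time per character. The second uses $\tO(nb)$ space and $\tO(n^2+n^2k/\sqrt{mb})$ total time, for any $\sqrt k\le b\le m$, and answers at most $b$ rows late.

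For $b=m$ the total time is $\tO(n^2+n^2k/m)$, so the gap left in~\cite{EGGS25} is closed along the way, at the price of randomisation. We do not use fast matrix multiplication. For $k$ close to $m^2$ and unrestricted memory, running~\cite{FJPU26} on the linearised arrays is faster.

\paragraph{Overview of the techniques.} We replace periodicity by compressibility. A double-counting argument shows that a pattern with many distinct substrings has few $k$-mismatch occurrences. We therefore compress the rows of the pattern as they arrive, and stop when the compressed size reaches about $mb$. The rows read so far form the \emph{head}. If the head is not the whole pattern, then its occurrences are so rare that each can be given its own sketch for the remaining rows.

To find the head, we write every row of the text as a sequence of fragments of the head, as Clifford, Jalsenius, Porat and Sach~\cite{CJPS12} do for one-dimensional streams. A single row may need $k$ fragments, and we can afford only $\Oh(b)$. The characters that do not fit are handed over to their columns, and each column remembers only its last $b$ such characters. If a character is lost, then every pending alignment that contains it has more than $b$ rows with more than $b$ mismatches each. This is where the condition $b\ge\sqrt k$ comes from.

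It remains to compute many distances between two compressed strings. Here we build on a recent one-dimensional lemma of Uzna\'nski~\cite{Uzn26}, which uses iterated sumsets of the candidate shifts to mark a few positions that account for all mismatches. In two dimensions the marking has to be repeated at many scales near the border of the pattern. We show that its total cost along any staircase is only a polylogarithmic factor above its cost for one rectangle. No lattices or tilings are needed.

\begin{theorem}[Informal version]
For every fixed $d$, the streaming space complexity of the $d$-dimensional $k$-mismatch problem is $\tilde\Theta(n^{d-1}k^{1/d})$. For $d=2$ and $\sqrt k\le b\le m$, the problem can be solved in one pass using $\tO(nb)$ space and $\tO(n^2+n^2k/\sqrt{mb})$ time.
\end{theorem}

\noindent Our machine is a word RAM with $\Theta(\log n)$-bit words and access to random bits. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$ for any chosen constant $c$, on every input fixed in advance.

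\section{Preliminaries}
\textbf{Geometric notations.} We write $[n]$ for $\{0,\dots,n-1\}$, and all intervals are intervals of integers. A \emph{cell} $u\in\Z^2$ lies in row $u.x$ and column $u.y$. Rows are numbered from the top and columns from the left. For $U,V\subseteq\Z^2$, let $U+V=\{u+v:u\in U,\,v\in V\}$. For a statement $\phi$, the number $[\phi]$ is $1$ if $\phi$ holds and $0$ otherwise.

\medskip\noindent\textbf{String notations.} Characters are positive integers of size $n^{\Oh(1)}$, and $0$ is an extra value called the \emph{blank}. A two-dimensional string $S$ assigns values to a finite set of cells $\dom(S)$. The string $S+q$ has the value $S(u)$ at the cell $u+q$. A \emph{mismatch} of $S$ and $S'$ is a common cell at which their values differ, and $\Ham(S,S')$ is the number of mismatches. When a string $S$ is searched for in $T$, a \emph{shift} is a vector $q$ with $\dom(S+q)\subseteq\dom(T)$, and $\dom(S+q)$ is its \emph{window}.

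\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{The streaming $k$-mismatch problem}\\
\textbf{Input:} Integers $m\le n$ and $1\le k\le m^2$, a pattern $P$ with domain $[m]^2$, and then a text $T$ with domain $[n]^2$. Each string is presented once, row by row.\\
\textbf{Output:} $\min\{k+1,\Ham(P+q,T)\}$ for every shift $q$, on a write-only output.
\end{minipage}}

\subsection{Fingerprints and compressed strings.}
We use fingerprints in the style of Karp and Rabin~\cite{KR87}. Fix a prime field of sufficiently large size $n^{\Oh(1)}$, and random non-zero elements $\xi,\zeta$ in it. The \emph{fingerprint} of $S$ is
\[\Phi(S)=\sum_{u\in\dom(S)}S(u)\,\xi^{u.x}\zeta^{u.y}.\]
It is linear in $S$, and $\Phi(S+q)=\xi^{q.x}\zeta^{q.y}\Phi(S)$. Consider an ideal run of our algorithms, in which every comparison of fingerprints is replaced by a comparison of the strings. It makes polynomially many comparisons and does not depend on $\xi,\zeta$. By the Schwartz--Zippel lemma, the actual run agrees with it w.h.p., and we assume from now on that it does.

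\begin{definition}[Accessible string]
A string is \emph{accessible} if the fingerprint of any segment of any of its rows can be computed in $\tO(1)$ time. In particular, any single value can be read in $\tO(1)$ time.
\end{definition}

Repeated binary search in each row gives the following form of kangaroo jumping~\cite{LV86,GG86}.

\begin{fact}\label{f:list}
Given two rectangles of the same shape, with at most $m$ rows, in accessible strings, we can list the $e$ positions at which their contents differ in $\tO(m+e)$ time.
\end{fact}

Let $C$ be a non-empty one-dimensional string of length $n^{\Oh(1)}$, and let $d_\ell$ be the number of its distinct substrings of length $\ell$. Its \emph{substring complexity} is $\delta(C)=\max_\ell d_\ell/\ell$. Let $r(C)$ be the number of runs in the Burrows--Wheeler transform of the reverse of $C$. Appending a character to $C$ replaces the end marker in this transform and inserts a new one, so it increases $r(C)$ by at most $2$.

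\begin{fact}[\cite{KK20}]\label{f:runs}
There is $\kappa=\Oh(\log^2 n)$ such that $r(C)\le\kappa\cdot\delta(C)$ for all such $C$.
\end{fact}

\begin{fact}[\cite{BGI20,KK20}]\label{f:index}
One can read $C$ from left to right in $\tO(|C|)$ time, always knowing the value of $r$ for the current prefix, in space $\tO(r^*)$, where $r^*$ is the largest of these values. The result is a structure of size $\tO(r^*)$ that can
\begin{enumerate}[(a)]
\item find the longest prefix of a given string that occurs in $C$, and one position where it occurs, in $\tO(1+\ell)$ time, where $\ell$ is the length of that prefix;
\item return the fingerprint of any fragment of $C$, viewed as a row, in $\tO(1)$ time.
\end{enumerate}
\end{fact}
\begin{proof}
Bannai, Gagie and I~\cite{BGI20} maintain the run-length encoded transform online within these bounds. Their structure supports backward search that reports one occurrence after each step, which gives (a). It also produces the LZ77 parsing of $C$. The parsing has $z=\Oh(\delta(C)\log n)=\Oh(r(C)\log n)$ phrases~\cite{RRRS13,KNP23}. By~\cite[Theorem~6.1]{KK20}, it can be turned in $\Oh(z\log n)$ time into a grammar of size $\Oh(z\log n)$ and height $\Oh(\log n)$. Storing the length and the fingerprint of each non-terminal gives (b).
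\end{proof}

\subsection{Sketches and sparse convolutions.}\label{s:sketch}
Let $\lambda(t)=2m\cdot t.x+t.y$. This map is linear, and injective on $\Z\times[2m]$. For distinct cells $t,t'$ of one $m\times m$ square, we have $0<|\lambda(t)-\lambda(t')|<2m^2$. For $R\ge2$, such a number has $\Oh(\log n/\log R)$ prime factors in $[R,2R]$, and this interval contains $\Omega(R/\log R)$ primes. Hence there is an integer $\eta=\Theta(\log n)$, independent of $R$, such that a uniformly random prime $p\in[R,2R]$ satisfies
\begin{equation}\label{e:collide}
\Pr[\lambda(t)\equiv\lambda(t')\ (\mathrm{mod}\ p)]\le\eta/R.
\end{equation}
We set $R=16\eta k$ and draw $\Theta(\log^2n)$ such primes independently, once and for all. A \emph{class} is the set of cells on which $\lambda$ has a given residue modulo one of these primes. There are $\tO(k)$ classes, and every cell lies in $\tO(1)$ of them. The next lemma is standard sparse recovery; see~\cite{PP09,CKP19} for similar sketches.

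\begin{lemma}\label{l:sketch}
Strings on $[n]\times[2m]$ have linear sketches of size $\tO(k)$ such that adding a cell takes $\tO(1)$ time, while adding, subtracting and shifting sketches take $\tO(k)$ time. If $S$ and $S'$ have the same domain, contained in an $m\times m$ square, then $\min\{k+1,\Ham(S,S')\}$ can be computed from their sketches in $\tO(k)$ time w.h.p.
\end{lemma}
\begin{proof}
For each class, the sketch holds $\sum S(t)$, $\sum S(t)\lambda(t)$ and the fingerprint, all taken over the cells of the class. The operations follow from the linearity of $\lambda$ and $\Phi$.

To decode, take the sketch of the difference $S-S'$. For each class, its first two sums are consistent with at most one way of having exactly one non-zero cell. We accept this cell and its value if the fingerprint of the class confirms them, so all accepted cells are mismatches. If there are at most $k$ mismatches, then by~\eqref{e:collide} each is alone in its class with probability at least $1/2$ for each prime, so w.h.p.\ all are accepted. A final comparison with $\Phi(S-S')$ tells whether all mismatches were found. If they were not, we return $k+1$.
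\end{proof}

We also need an unbalanced form of Abrahamson's technique~\cite{Abr87,GU18}.

\begin{lemma}\label{l:conv}
Let $A,B$ be sets of coloured cells, and let $G$ be a rectangle with at most $V$ cells. For all $q\in G$, we can count the cells $u\in A$ such that $u+q$ lies in $B$ and has the colour of $u$, in total time $\tO(|A|+|B|+V+\sqrt{|A||B|V})$ and space $\tO(|A|+|B|+V)$.
\end{lemma}
\begin{proof}
Cover the plane with a grid of translates of $G$. If $u$ lies in a given translate, then $u+G$ is covered by four fixed translates. Consider such a pair of translates and a colour that has $a\ge1$ cells of $A$ in the first and $c\ge1$ cells of $B$ in the second. We either enumerate the $ac$ pairs or use the fast Fourier transform (FFT), in time $\tO(\min\{ac,V\})=\tO(\sqrt{acV})$. The values $a$ sum to at most $4|A|$ and the values $c$ to at most $4|B|$. The Cauchy--Schwarz inequality gives the bound.
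\end{proof}

\section{Technical overview}\label{s:overview}
We now state our results formally and reduce the first of them to five steps.

\begin{theorem}[Formal version]\label{t:main}
For every integer $b$ with $\sqrt k\le b\le m$, the streaming $k$-mismatch problem can be solved w.h.p.\ in $\tO(nb)$ space and $\tO(n^2+n^2k/\sqrt{mb})$ total time. The answer for a window with last row $x$ is output before row $x+b$ is read.
\end{theorem}

\begin{theorem}\label{t:online}
The streaming $k$-mismatch problem can be solved w.h.p.\ in $\tO(n\sqrt k)$ space, with $\tO(m^2)$ time for the pattern and $\tO(\sqrt k)$ worst-case time per text character. The answer for a window is output before any character after its last cell is read.
\end{theorem}

In $d$ dimensions, the domains are $[m]^d$ and $[n]^d$, we allow $1\le k\le m^d$, and the cells arrive in lexicographic order.

\begin{theorem}\label{t:lower}
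Fix $d\ge1$, and let $n\ge2m$ and $1\le k<m^d/2$. Any one-pass algorithm that lists exactly the shifts with at most $k$ mismatches, with probability at least $0.9$, uses $\Omega(n^{d-1}k^{1/d})$ bits. This holds for a binary alphabet and a fixed pattern, even if the output may be postponed arbitrarily.
\end{theorem}

\begin{theorem}\label{t:high}
For every fixed $d\ge3$, the $d$-dimensional streaming $k$-mismatch problem can be solved w.h.p.\ in $\tO(n^{d-1}k^{1/d})$ space and $\tO(n^d(k+m))$ time, with answers at most $\lceil k^{1/d}\rceil$ slices late.
\end{theorem}

For Theorem~\ref{t:main}, we cover the text by $\Oh(n/m)$ overlapping vertical \emph{bands} of width $2m-1$, each responsible for $m$ columns of shifts, and process the bands side by side. From now on $T$ is one band, with columns $[2m-1]$. Every window contains the \emph{central column} $m-1$. We read $T$ in \emph{batches} of $b$ rows, and pad the last band and the last batch arbitrarily. It suffices to use $\tO(mb)$ space, and $\tO(mb+k\sqrt{mb})$ time per batch. Note that $k\le b^2\le mb$.

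\subsection{Compression of the pattern and the text.}
For a height $h$ chosen below, the \emph{head} $H$ consists of the first $h$ rows of $P$ and the \emph{tail} consists of the others. Let $C$ be the concatenation of the rows of $H$.

\begin{theorem}\label{t:head}
In one pass over $P$, using $\tO(m^2)$ time and $\tO(mb)$ space, we can choose $h\in[b,m]$ and build the structure of Fact~\ref{f:index} for $C$, which makes $H$ accessible. If $h<m$, then any $m$ consecutive rows contain at most $4m/b$ shifts $q$ with $\Ham(H+q,T)\le k$.
\end{theorem}

Suppose that the batch consists of the rows $[x_0,x_0+b)$. A shift of $H$ is \emph{current} if the last row of its window lies in the batch.

\begin{theorem}\label{t:text}
Using $\tO(mb)$ space and $\tO(mb)$ time per batch, we can provide at the end of each batch an accessible string $T'$ with the following properties. It is obtained from the rows of $T$ in $(x_0-h,x_0+b)$ by replacing some characters with blanks, and it does not depend on the random choices. If $q$ is current and $\Ham(H+q,T)\le k$, then the window of $q$ contains no blank.
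\end{theorem}

A blank is always a mismatch, so distances to $T'$ are never smaller than distances to $T$. Hence every current shift satisfies
\begin{equation}\label{e:same}
\min\{k+1,\Ham(H+q,T')\}=\min\{k+1,\Ham(H+q,T)\}.
\end{equation}

\subsection{Algorithm.}
We first discard the shifts that are far from matching, then count exactly for the others, and finally deal with the tail.

\begin{theorem}\label{t:filter}
Using $\tO(mb)$ space and $\tO(mb)$ time per batch, we can find w.h.p.\ a set $Q$ of current shifts that contains all those with $\Ham(H+q,T')\le k$, and none with $\Ham(H+q,T')\ge8k$.
\end{theorem}

\begin{theorem}\label{t:count}
Let $1\le b\le h\le m$ and $K\ge1$. Let $H$ and $T'$ be accessible rectangular strings with $\dom(H)=[h]\times[m]$. Let $Q$ be a set of shifts, contained in a translate of $[b]\times[m]$, such that $\Ham(H+q,T')\le K$ for all $q\in Q$. Then all these distances can be computed w.h.p.\ in $\tO(mb+K\sqrt{mb})$ time and $\tO(mb+K)$ space.
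\end{theorem}

\begin{theorem}\label{t:tail}
Let $h<m$, and suppose that after each batch we are given the current shifts with $\Ham(H+q,T)\le k$, together with these distances. For each such shift we can compute $\min\{k+1,\Ham(P+q,T)\}$ w.h.p.\ at the end of the batch that contains row $q.x+m-1$. This takes $\tO(mb)$ space and $\tO(mb)$ time per batch.
\end{theorem}

Theorems~\ref{t:filter} and~\ref{t:tail} also spend $\tO(m^2)$ time during the pass over $P$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Process $P$ by Theorem~\ref{t:head}. After each batch, apply Theorems~\ref{t:text} and~\ref{t:filter}, and then Theorem~\ref{t:count} with $K=8k$. By~\eqref{e:same}, this gives $\min\{k+1,\Ham(H+q,T)\}$ for all current shifts. If $h=m$, these are the answers. Otherwise Theorem~\ref{t:tail} handles the shifts with value at most $k$, and the answer for all others is $k+1$. There are $\Oh(n/m)$ bands with $\Oh(n/b)$ batches each, which gives the claimed bounds.
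\end{proof}

\section{Compression of the pattern and the text}
\subsection{Pattern compression.}
The following lemma takes the place of a periodicity lemma. Links between approximate occurrences and compressibility have been used before in one dimension, notably by Kociumaka, Nogler and Wellnitz~\cite{KNW24}; see also~\cite{Inc26} for patterns of large substring complexity.

\begin{lemma}\label{l:few}
Let $Q$ be a set of shifts with $\Ham(H+q,T)\le k$, whose windows cover at most $N$ cells in total. Then $|Q|\cdot(\delta(C)-h-k)\le N$.
\end{lemma}
\begin{proof}
We may assume that $\delta(C)>h+k$. Choose $\ell$ with $d_\ell=\ell\cdot\delta(C)$. At most $h\ell$ fragments of $C$ of length $\ell$ cross the end of a row. Thus at least $(\delta(C)-h)\ell$ distinct strings $w$ of length $\ell$ occur inside rows of $H$. Fix one occurrence of each, and let $u_w$ be its first cell.

Call a pair $(w,q)$ with $q\in Q$ \emph{clean} if the chosen occurrence of $w$, shifted by $q$, contains no mismatch. The cells $u_w$ are distinct, so each mismatch spoils at most $\ell$ strings. There are therefore at least $|Q|(\delta(C)-h-k)\ell$ clean pairs.

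Map a clean pair to the cell $u_w+q$. The $\ell$ characters of $T$ starting at this cell spell $w$. So the cell determines $w$, hence $u_w$, and hence $q$. The map is injective, and there are at most $N$ clean pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:head}]
Feed the rows of $P$ to the algorithm of Fact~\ref{f:index}. Stop at the end of the first row after which $r\ge3\kappa mb$, or at the end of $P$, and let $h$ be the number of rows read. A row increases $r$ by at most $2m$, so $r^*\le3\kappa mb+2m=\tO(mb)$.

Suppose that $h<m$. By Fact~\ref{f:runs}, $\delta(C)\ge3mb$. As $\delta(C)\le|C|=hm$, we have $h\ge b$. Moreover, $\delta(C)-h-k\ge mb$. The windows of the shifts from $m$ consecutive rows cover at most $4m^2$ cells of the band, so Lemma~\ref{l:few} bounds their number by $4m/b$.
\end{proof}

\subsection{Text compression.}
We cut each row of $T$ into \emph{phrases} from left to right. The next phrase is the longest prefix of the rest of the row that occurs in $C$, or a single character if that prefix is empty. By Fact~\ref{f:index}, this takes $\tO(m)$ time per row, and a phrase is described by $\Oh(1)$ words.

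\begin{claim}\label{c:phrases}
If a segment of a row of $T$ differs from some fragment of $C$ in $e$ positions, then it meets at most $2e+2$ phrases.
\end{claim}
\begin{proof}
Removing the $e$ positions leaves at most $e+1$ pieces, each of which occurs in $C$. A phrase that starts in a piece reaches at least the end of that piece. Hence at most $2e+1$ phrases start in the segment, and at most one more enters it from the left.
\end{proof}

\begin{definition}[Loose cell]
In each row, we \emph{keep} the phrase that contains the central column and the $2b+1$ nearest phrases on either side of it. The cells of the other phrases are \emph{loose}.
\end{definition}

\begin{claim}\label{c:loose}
If the window of a shift $q$ of $H$ contains a loose cell $t$, then $H+q$ and $T$ have more than $b$ mismatches in the row of $t$.
\end{claim}
\begin{proof}
The segment from $t$ to the central column lies in the window and meets at least $2b+3$ phrases. Apply Claim~\ref{c:phrases}.
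\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:text}]
The rows of the batch are held explicitly in a buffer, with the fingerprints of their prefixes. The rows in $(x_0-h,x_0)$ are held in a \emph{store}, which is changed only between batches. At that point we insert the buffered rows from top to bottom, and delete the rows that are too old for the next batch.

To insert a row, we parse it and record its kept phrases. Each loose cell is appended, with its character, to a queue belonging to its column. When a queue has $b+1$ cells, its oldest cell is \emph{erased}. Deleting a row also removes its cells from the queues. The string $T'$ has blanks exactly at the erased cells.

The store has $\Oh(b)$ items for each row and for each column, so $\Oh(mb)$ in total. For each row we hold its kept phrases and unerased loose cells in a balanced search tree, with sums of fingerprints in the nodes. The fingerprint of a segment is a sum over $\Oh(\log n)$ subtrees and at most two parts of phrases, which Fact~\ref{f:index}(b) provides. Blanks contribute zero. Thus $T'$ is accessible, and inserting or deleting a row takes $\tO(m)$ time.

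Finally, suppose that the window of a current shift $q$ contains an erased cell $t$. Then the column of $t$ has $b$ further loose cells below $t$ and above row $x_0$. The window reaches row $x_0$, so it contains them all. By Claim~\ref{c:loose}, it has more than $b^2\ge k$ mismatches.
\end{proof}

\section{Algorithm}
\subsection{Proof of Theorem~\ref{t:filter}.}
We sample a residue class, as in~\cite{CGKKP20}. For each prime $p$ of Section~\ref{s:sketch}, choose one of its $p$ classes uniformly at random, and call it a \emph{test}. A current shift $q$ \emph{fails} the test if this class contains a mismatch of $H+q$ and $T'$.

A shift with at most $k$ mismatches fails with probability at most $k/R$. If a shift has at least $8k$ mismatches, fix $8k$ of them. By~\eqref{e:collide}, each shares its class with another of them with probability at most $8k\eta/R=1/2$. So they occupy at least $4k$ classes in expectation, and the shift fails with probability at least $4k/(2R)=2k/R$. Let $Q$ consist of the shifts that fail at most a $1.5k/R$ fraction of the tests. We have $k/R=\Theta(1/\log n)$ and $\Theta(\log^2n)$ independent tests, and $T'$ does not depend on them. By the Chernoff bound, $Q$ is as required w.h.p.

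To evaluate the tests, we compute the fingerprint of the restriction of $H$ to every class while reading $P$. This takes $\tO(k)$ space. For each test and each column, we maintain the fingerprint of the cells of the store that lie in both. It is updated in $\tO(1)$ time when a cell is inserted, erased or deleted. At the end of a batch we go through the $b$ rows of current shifts, working on a copy of these values. Adding a row at the bottom and removing one at the top gives the column fingerprints for the next row of shifts in $\tO(m)$ time. Prefix sums over the columns then give the fingerprint of the test class within each window. The shift $q$ fails exactly when this differs from $\xi^{q.x}\zeta^{q.y}$ times the fingerprint of the class of $H$ that $q$ maps onto the test. \qed

\subsection{Proof of Theorem~\ref{t:count}.}
We regard $T'$ as blank outside its domain. Choose $J=\Oh(\log n)$ with $1.1^J>(2Jm+1)^2$, and let
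\[L=4J+2,\qquad E_1=\lfloor b/L\rfloor,\qquad E_2=\lfloor m/L\rfloor.\]
By splitting $Q$ into at most $L^2$ groups and translating, we may assume that $Q$ is a non-empty subset of $[0,E_1]\times[0,E_2]$. For $U\subseteq\dom(H)$, let
\[D_U(q)=|\{u\in U:H(u)\ne T'(u+q)\}|.\]
We cut $H$ into four quarters and treat them separately. The hypotheses are preserved by reflections in both axes. It therefore suffices to compute $D_U$ for $U=[h']\times[m']$, where $h'\le\lceil h/2\rceil$ and $m'\le\lceil m/2\rceil$. As $b\le h$, the choice of $L$ gives
\begin{equation}\label{e:room}
h'+(2J+1)E_1\le h,\qquad m'+(2J+1)E_2\le m.
\end{equation}

A \emph{scale} is a pair of integers $(e_1,e_2)$ with $0\le e_i\le E_i$. It cuts $[0,E_1]\times[0,E_2]$ into a grid of \emph{boxes} with $e_1+1$ rows and $e_2+1$ columns, where the last boxes may be smaller. If the grid has $N_1\times N_2$ boxes and $V=(e_1+1)(e_2+1)$, then $N_1N_2V\le4mb$. Let $\Pi$ be the set of differences $q-q'$ of elements of $Q$ in a common box. It is symmetric and contains $0$. The \emph{safe part} of $H$ at this scale is
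\[Z=[2Je_1,\,h-2Je_1)\times[0,\,m-2Je_2).\]

The next two lemmas adapt~\cite[Lemmas~2.1--2.3]{Uzn26}. We use sampling so that the marks can be found without decompressing $T'$, and we use a single set of marks for all boxes of a scale.

\begin{lemma}[Marking]\label{l:mark}
Given a scale, we can choose $s=\Oh(\log n)$ vectors $v_1,\dots,v_s$ in $\tO(mb)$ time such that the following holds w.h.p. Let
\[B=\{t: T'(t+v_i)\ne T'(t)\text{ for some }i\},\]
and let $\tau(t)$ be a most frequent value among $T'(t+v_1),\dots,T'(t+v_s)$. Then:
\begin{enumerate}[(a)]
\item if $t\in\dom(T')\setminus B$ and $w\in\Pi$, then $\tau(t+w)=T'(t)$;
\item for every $q\in Q$, we have $|B\cap(Z+q)|\le K'$, where $K'=sLK=\tO(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi_j$ be the set of sums of $j$ elements of $\Pi$, so that $\{0\}=\Pi_0\subseteq\Pi_1\subseteq\cdots$. Since $|\Pi_J|\le(2Jm+1)^2<1.1^J$, there is $j<J$ with $|\Pi_{j+1}|\le1.1|\Pi_j|$. We compute $\Pi$ with one FFT per box, and the sets $\Pi_j$ with $J$ further FFTs, in $\tO(mb)$ time. Let $w^*\in\Pi$ maximise $w^*.y$, and put $X=\Pi_j+jw^*$. For $w\in\Pi$, both $\Pi_j$ and $\Pi_j+w$ lie in $\Pi_{j+1}$, so
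\begin{equation}\label{e:folner}
|(X+w)\cap X|\ge0.9|X|.
\end{equation}
We draw $v_1,\dots,v_s$ from $X$ uniformly and independently.

For (a), fix $t$. If fewer than $0.9|X|$ cells of $t+X$ carry the value $T'(t)$, then $t\in B$ w.h.p. Otherwise, by~\eqref{e:folner}, at least $0.8|X|$ cells of $t+w+X$ carry it, and w.h.p.\ it is the strict majority of the sample. A union bound over $t$ and $w$ proves (a).

For (b), first consider $w=q_1-q_2\in\Pi$. If $u,u+w\in\dom(H)$, then $u+q_1$ and $(u+w)+q_2$ are the same cell of $T'$. If also $H(u)\ne H(u+w)$, then this cell is a mismatch for $q_1$ or for $q_2$. Hence there are at most $2K$ such cells $u$.

Write $v_i$ as a walk of $2j$ steps from $\Pi$, starting with $j$ copies of $w^*$. By symmetry of $\Pi$, no step moves more than $w^*.y$ columns to the left. So every point of the walk lies in $[-2Je_1,2Je_1]\times[0,2Je_2]$, and the walk started at any $u\in Z$ stays in $\dom(H)$. Summing over the steps, at most $4JK$ cells $u\in Z$ have $H(u)\ne H(u+v_i)$. If $u\in Z$ and $T'(u+q)\ne T'(u+v_i+q)$, then either $u$ is such a cell, or one of $u+q$ and $u+v_i+q$ is a mismatch for $q$. This leaves at most $(4J+2)K=LK$ cells for each $i$.
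\end{proof}

\begin{lemma}\label{l:box}
Let $G$ be a box, let $q_0\in Q\cap G$, and let $U\subseteq\dom(H)$ be a rectangle. Suppose that we are given
\[A=\{u\in U: H(u)\ne T'(u+q_0)\text{ or }u+q_0\in B\}\]
and a set $B'$ with $B\cap(U+(Q\cap G))\subseteq B'\subseteq B$. Then we can compute $D_U(q)$ for all $q\in Q\cap G$ in $\tO(|A|+|B'|+V+\sqrt{|A||B'|V})$ time and $\tO(|A|+|B'|+V)$ space.
\end{lemma}
\begin{proof}
Let $a(u)=[H(u)\ne\tau(u+q_0)]$ and $c(t)=[T'(t)\ne\tau(t)]$. Each of these values takes $\tO(1)$ time to compute. Fix $q\in Q\cap G$ and $u\in U$, and let $t=u+q$. We apply Lemma~\ref{l:mark}(a), noting that $0$ and $\pm(q-q_0)$ lie in $\Pi$.
\begin{itemize}
\item If $t\notin B$, then $T'(t)=\tau(u+q_0)$, so $[H(u)\ne T'(t)]=a(u)$.
\item If $u\notin A$, then $H(u)=T'(u+q_0)=\tau(t)$, so $[H(u)\ne T'(t)]=c(t)$. This is $0$ if also $t\notin B$.
\end{itemize}
It follows that
\[D_U(q)=\sum_{u\in A}a(u)+\sum_{t\in B'\cap(U+q)}c(t)+\sum_{\substack{u\in A\\u+q\in B'}}\bigl(1-[H(u)=T'(u+q)]-a(u)-c(u+q)\bigr).\]
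The first sum does not depend on $q$. The second is an orthogonal range counting query, answered in $\tO(1)$ time by a range tree on $B'$. The third splits into four instances of Lemma~\ref{l:conv}. In one of them the colours are the values of the strings, and in the other three there is a single colour.
\end{proof}

Near the top of $H$ we must use small scales, and these have many boxes. The following lemma shows that most of the boxes are cheap.

\begin{lemma}[Staircase]\label{l:stair}
Let $\mu$ be a non-negative function on $[N_1]\times[N_2]$. Suppose that $\sum_{i'\ge i,\,j'\ge j}\mu(i',j')\le M$ whenever $\mu(i,j)>0$. Then
\[\sum_{i,j}\sqrt{\mu(i,j)}\le\sqrt{MN_1N_2}\cdot\log_2(2N_1).\]
\end{lemma}
\begin{proof}
We use induction on $N_1$, where an empty grid contributes $0$. Let $i^*=\lfloor N_1/2\rfloor$. Let $j^*$ be the smallest column that has a positive entry in a row $i\le i^*$, or $N_2$ if there is none. The entries with $i\le i^*$ and $j<j^*$ vanish. The entries with $i\ge i^*$ and $j\ge j^*$ sum to at most $M$, so their square roots sum to at most $\sqrt{MN_1N_2}$.

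What remains are the grids $\{i<i^*,\,j\ge j^*\}$ and $\{i>i^*,\,j<j^*\}$. Both satisfy the hypothesis and have at most $N_1/2$ rows. Together they contribute at most
\[\sqrt{MN_1/2}\,\bigl(\sqrt{N_2-j^*}+\sqrt{j^*}\bigr)\log_2N_1\le\sqrt{MN_1N_2}\,\log_2N_1.\qedhere\]
\end{proof}

We now split the quarter $[h']\times[m']$ at row $b$.

\paragraph{The inner rows.} Let $U=[b,h')\times[m']$, if this is non-empty. We use the scale $(E_1,E_2)$, which has a single box, and let $q_0$ be a leftmost element of $Q$. For $u\in U$ and $q\in Q$, the cell $u+q-q_0$ lies in $[b-E_1,h'+E_1)\times[0,m'+E_2)$. By $b\ge LE_1$ and~\eqref{e:room}, this rectangle is contained in $Z$. We may therefore take $B'=B\cap(Z+q_0)$, and then $|B'|\le K'$ and $|A|\le K+K'$.

We list $B'$ by applying Fact~\ref{f:list} to the rectangles $Z+q_0$ and $Z+q_0+v_i$ of $T'$, for each $i$. One more application, to $U$ in $H$ and $U+q_0$ in $T'$, gives $A$. This takes $\tO(m+K)$ time. Lemma~\ref{l:box} then gives $D_U$ in $\tO(mb+K\sqrt{mb})$ time.

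\paragraph{The outer rows.} Cut both $[\min\{b,h'\}]$ and $[m']$ into the intervals $\{0\},[1,2),[2,4),\dots$, shortening the last one if necessary. This partitions the rest of the quarter into $\Oh(\log^2n)$ rectangles. Consider one of them, $U=I_1\times I_2$, and let $g_i=\min I_i$. We use the scale $e_i=\lfloor g_i/L\rfloor\le E_i$. Then $|I_i|\le\max\{g_i,1\}\le L(e_i+1)$. This has two consequences: $|U+G|=\tO(V)$ for every box $G$, and every cell lies in at most $(L+1)^2$ of the sets $U+G$.

\begin{claim}\label{c:dom}
Suppose that a box $G$ contains $q\in Q$, and that a box $G'$ is neither above nor to the left of $G$ in the grid. Then $U+G'\subseteq Z+q$.
\end{claim}
\begin{proof}
For $u\in U$ and $q'\in G'$, the cell $u+q'-q$ lies in $[g_1-e_1,h'+E_1)\times[g_2-e_2,m'+E_2)$. By $g_i\ge Le_i$ and~\eqref{e:room}, this rectangle is contained in $Z$.
\end{proof}

For each box $G$ that meets $Q$, choose any $q_0\in Q\cap G$. We find $A$ and $B'=B\cap(U+G)$ by examining all cells of $U$ and $U+G$, in $\tO(V)$ time. Both sets have size $\tO(V)$. By Claim~\ref{c:dom} with $G'=G$, we also have $|A|\le K+K'$. Let $\mu(G)=|B'|$, and let $\mu(G)=0$ for the boxes that miss $Q$. Lemma~\ref{l:box} handles $G$ in $\tO(V+\sqrt{K\mu(G)V})$ time.

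By Claim~\ref{c:dom} and Lemma~\ref{l:mark}(b), the function $\mu$ satisfies the hypothesis of Lemma~\ref{l:stair} with $M=(L+1)^2K'$. The total time for $U$ is therefore
\[\tO\Bigl(N_1N_2V+\sqrt{KV}\sum_G\sqrt{\mu(G)}\Bigr)=\tO\bigl(N_1N_2V+K\sqrt{N_1N_2V}\bigr)=\tO\bigl(mb+K\sqrt{mb}\bigr).\]

\paragraph{Wrapping up.} There are $\tO(1)$ groups of shifts, quarters and rectangles. We process them, and their boxes, one at a time, and add the results to a counter for each shift. This uses $\tO(mb+K)$ space and completes the proof of Theorem~\ref{t:count}. \qed

\subsection{Proof of Theorem~\ref{t:tail}.}
While reading $P$, we compute the sketch of its tail. A shift $q$ with $\Ham(H+q,T)\le k$ is \emph{open} from the batch in which it is current up to the batch that contains row $q.x+m-1$, inclusive. The shifts open in one batch have $q.x\in(x_0-m,x_0+b)$. By Theorem~\ref{t:head}, there are at most $8m/b$ of them. For each open shift we maintain the sketch of the part of $T$ read so far that lies under the shifted tail. These sketches take $\tO(km/b)=\tO(mb)$ space.

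At the end of a batch, the left and right sides of the open windows cut the columns into $\Oh(m/b)$ intervals. We build a balanced binary tree over these intervals, with an empty sketch in every node. We then go through the buffer row by row, adding each cell to the $\Oh(\log n)$ nodes above its column. Between two rows, the sketch of all added cells in the columns of a given open window is a sum over $\Oh(\log n)$ nodes. Each open shift takes this sum just before the first and just after the last row of the batch that lies under its tail, if there is any. It adds the difference to its own sketch. All this takes $\tO(mb+km/b)=\tO(mb)$ time.

When its window is complete, we compare the sketch of $q$ with the sketch of the tail shifted by $q$, using Lemma~\ref{l:sketch}. We add the distance of the head and cap the sum at $k+1$. \qed

\subsection{Proof of Theorem~\ref{t:online}.}
We use the usual device of cutting the pattern into parts of geometrically growing size. Let $b=\lceil\sqrt k\rceil$, and cut $P$ into horizontal slabs from the bottom up. The first two slabs are single rows. While the number $y$ of rows already cut off is below $2b$, the next slab has $\lfloor y/2\rfloor$ rows. All remaining rows form the last slab. We stop early if the rows run out. There are $\Oh(\log n)$ slabs, and each has at most $3b$ rows of $P$ beneath it. We solve the problem for each slab, add the results and cap the sum at $k+1$.

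For the two single rows, we run the algorithm of~\cite{CKP19} on the concatenation of the text rows, with threshold $\min\{k,m\}$. It uses $\tO(k)$ space and $\tO(\sqrt k)$ worst-case time per character, and it answers without delay w.h.p.

Any other slab, of height $f$, has at least $2b'$ rows beneath it, where $b'=\min\{f,b\}$. We process it in batches of $b'$ rows.
\begin{itemize}
\item If $f>b$, we use Theorem~\ref{t:main}, whose proof applies unchanged to patterns of width $m$ and any height in $[b,m]$. The time per character is $\tO(1+k/\sqrt{mb})=\tO(\sqrt k)$.
\item If $f\le b$, we let $H$ be the whole slab, and lower the threshold to $k'=\min\{k,mf\}$. We store $H$ and the last $2f$ text rows explicitly, and apply Theorems~\ref{t:filter} and~\ref{t:count} with no blanks. The time per character is $\tO(1+k'/\sqrt{mf})=\tO(\sqrt k)$.
\end{itemize}
These bounds hold for every batch separately. So we can spread the work for a batch evenly over the arrival of the next one, which we hold in a second buffer. The result for a slab ending in row $x$ is then known by the end of row $x+2b'-1$, and the whole window ends in row $x+2b'$ or later. Each result is kept for at most $3b$ rows, so the waiting results take $\tO(nb)$ space. \qed

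\section{Lower bound}
In this section we prove Theorem~\ref{t:lower}. A \emph{slice} is the set of cells with a given first coordinate.

\begin{fact}[Augmented indexing~\cite{MNSW98,BJKK04}]\label{f:ai}
Suppose that Alice holds $N$ bits, and Bob holds an index $i$ and all the bits before the $i$-th. If one randomised message from Alice lets Bob find the $i$-th bit with probability at least $2/3$, then the message has $\Omega(N)$ bits.
\end{fact}

We call the two characters zero and one, and let $P$ consist of zeros. The distance at a shift is then the number of ones in its window. Let $m_0=\lfloor m/2\rfloor$ and $w=\lfloor k^{1/d}\rfloor$. The assumptions imply $m\ge2$, so $1\le w\le m\le3m_0$.

The coordinate sums of the cells of $[m_0]^d$ fall into at most $\lceil dm_0/w\rceil$ intervals of length $w$. Hence there is a set $S\subseteq[m_0]^d$ of $\Omega(m^{d-1}w)$ cells whose coordinate sums differ by less than $w$. We place $\lfloor n/(2m)\rfloor^{d-1}$ copies of $S$ in the text, translated by multiples of $2m$ in all coordinates but the first. They have $N=\Omega(n^{d-1}k^{1/d})$ cells in total. We order these cells by decreasing coordinate sum, breaking ties arbitrarily.

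Alice writes her bits into these cells in this order, and zeros into the other cells of the first $m_0$ slices. She runs the algorithm on these slices and sends its memory to Bob.

Let $u$ be the cell of Bob's bit, and consider the window $u+[m]^d$. It lies in the text and meets only one copy of $S$. Every cell $v$ of that copy in the window has $v-u\in[w]^d$. Apart from $u$, there are thus fewer than $k$ such cells. They all have a larger coordinate sum than $u$, so Bob knows the number $c<k$ of ones among them. At least $m^d/2>k$ cells of the window lie beyond Alice's slices. Bob writes ones into $k-c$ of them and zeros into the rest of the text, and finishes the run. The distance at the shift $u$ is now $k$ plus the unknown bit. Bob answers zero exactly when $u$ is listed during his part of the run.

The algorithm lists $u$ during Alice's part with probability at most $0.1$, because that would be wrong if the rest of the text consisted of ones. So Bob errs with probability at most $0.2$, and Fact~\ref{f:ai} gives the bound. \qed

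\section{Higher dimensions}
Finally, we prove Theorem~\ref{t:high}. Let $b=\lceil k^{1/d}\rceil\le m$, so that $k\le b^d\le m^{d-1}b$. A \emph{line} is a set of cells that agree in all coordinates but the last. We cover the text by $\Oh((n/m)^{d-1})$ bands with cross-section $[2m-1]^{d-1}$, and read each in batches of $b$ slices. In every coordinate but the first, each window contains the central value $m-1$. It suffices to use $\tO(m^{d-1}b)$ space per band and $\tO(m^d+km^{d-1}b)$ time per batch. Fingerprints now have $d$ variables, and $\lambda$ reads a cell as a number in base $2m$. Lemma~\ref{l:sketch} holds with the same proof.

\paragraph{The head.} We feed the lines of $P$ to Fact~\ref{f:index}, and stop at the end of the first slice after which $r\ge3\kappa m^{d-1}b$, or at the end of $P$. Let $h$ be the number of slices read. The structure has size $\tO(m^{d-1}b)$. Lemma~\ref{l:few} holds with the number of lines, at most $m^{d-1}$, in place of $h$. If $h<m$, it shows that any $m$ consecutive slices contain at most $(2m)^d/(m^{d-1}b)=\Oh(m/b)$ shifts at which the head has at most $k$ mismatches.

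\paragraph{The text.} We parse every line and define loose cells as before. The $\Oh(m^{d-1})$ lines of the store keep $\Oh(b)$ phrases each, and Claim~\ref{c:loose} holds for lines. Only the queues change. Write a cell as $(x,z_1,\dots,z_{d-2},y)$, with each $z_i$ measured from the central value. Its queue is determined by $y$ and, for every $i$, by the two numbers
\[[z_i\ge0]\qquad\text{and}\qquad\lfloor x/b\rfloor+\lfloor|z_i|/b\rfloor.\]
Each queue keeps its $2b^{d-1}$ most recent cells and erases older ones. The store spans at most $m+b$ slices, so it uses $\Oh(m(m/b)^{d-2})$ queues, which hold $\Oh(m^{d-1}b)$ cells in total.

Suppose that the window of a current shift contains an erased cell $t$. Then $2b^{d-1}$ later loose cells have entered the queue of $t$. Fewer than $b^{d-1}$ of them have the same value of $\lfloor x/b\rfloor$ as $t$. The others have a larger value, and therefore each of their coordinates $z_i$ lies between $0$ and that of $t$. They lie in slices between that of $t$ and the batch, so they belong to the window. They share $y$, so they lie on different lines. By Claim~\ref{c:loose}, the window has more than $b^d\ge k$ mismatches. Thus~\eqref{e:same} holds again.

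\paragraph{The distances.} For each $y\in[m]$ in turn, we compute the fingerprint of the segment $[y,y+m)$ of every line of $T'$, and take $(d-1)$-dimensional prefix sums. We do the same once for the lines of the head. Each table takes $\tO(m^{d-1})$ time and space. For a current shift with last coordinate $y$, we can now compare any box of lines of the head with its image in $\tO(1)$ time. By halving boxes, and then segments of a line, we list up to $k+1$ mismatches in $\tO(k)$ time. This gives the capped distances of the head in $\tO(m^d+km^{d-1}b)$ time per batch.

The tail is treated as in Theorem~\ref{t:tail}. The $\Oh(m/b)$ open windows cut each of the last $d-1$ axes into $\Oh(m/b)$ intervals, and we replace the binary tree by the product of $d-1$ such trees. Each cell is added to $\tO(1)$ nodes, and each query sums $\tO(1)$ nodes. The sketches in the nodes have total size $\tO(k(m/b)^{d-1})=\tO(m^{d-1}b)$. \qed

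\end{document}
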